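\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\vvert}{|\!|\!|}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\def\P{{\mathcal P}}
\def\T{{\mathcal T}}
\def\H{{\mathcal H}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Eigenvalues of Cantor systems of arbitrary rank]
{Series criteria for the eigenvalues of minimal Cantor systems of
arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the measurable eigenvalues of any minimal Cantor system, for
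any ergodic measure, by the convergence of an explicit series. Each term
involves only three consecutive Kakutani-Rokhlin partitions, and neither the
number of towers nor the incidence matrices need be bounded. We deduce
necessary and sufficient conditions in terms of the matrices and the measure
alone, valid for almost every order on the towers. An example shows that the
order cannot be ignored altogether.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,T)$ be a minimal Cantor system and let $\mu$ be an ergodic invariant
probability measure. The system can be described by a nested sequence
$(\P(n);n\in\NN)$ of clopen Kakutani-Rokhlin (CKR) partitions. Such a
description has two ingredients: the matrices $M(n)$, which count how often a
tower crosses each tower of the previous level, and the order in which the
crossings occur. We want to read from these data the eigenvalues, which
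determine the Kronecker factor, and the continuous eigenvalues, which
determine the maximal equicontinuous factor.

Write $\lambda=\exp(2i\pi\alpha)$. Let $H(n)$ be the vector of heights of
$\P(n)$ and let $\vvert\cdot\vvert$ be the distance to the nearest integer (for
a vector, the maximum over its coordinates). For linearly recurrent systems,
Bressaud, Durand and Maass \cite{BDM1}, completing \cite{CDHM}, proved that
$\lambda$ is an eigenvalue if and only if
$\sum\vvert\alpha H(n)\vvert^2<\infty$, and a continuous one if and only if
$\sum\vvert\alpha H(n)\vvert<\infty$. The second statement has since been
extended to all minimal Cantor systems by Durand, Frank and Maass \cite{DFM},
with a series that depends on the order; see \cite{BCE} for $S$-adic versions.
The first statement has not had such an extension. For a bounded number of
towers (finite rank), a necessary condition is given in \cite{BDM2} and
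necessary and sufficient ones in \cite{DFM}; these involve auxiliary phases or
pairs of levels arbitrarily far apart. In unbounded rank, the only
characterization we know of is \cite[Theorem 7]{BDM1}, which asks for the
existence of phases making the entrance times converge almost everywhere. Our
first theorem gives a series criterion with no unknowns and no restriction on
the system.

Some notation is needed; details are in Section \ref{sec:def}. The tower
$\T_k(n)$, $1\le k\le C(n)$, has roof $B_k(n)$ and height $h_k(n)$. We put
$\mu_k(n)=\mu(B_k(n))$, and $\tau_n(x)$ is the index of the tower containing
$x$. For $m<n$ let
$$
J_{l,k}(n,m)=\{0\le j<h_l(n);\ T^{-j}B_l(n)\subseteq B_k(m)\}.
$$
Omitting the empty sets from the sum, define
$$
\Delta_{m,n}(\alpha)=\sum_{k,l}\frac{h_k(m)\,\mu_l(n)}{\#J_{l,k}(n,m)}
\sum_{j,j'\in J_{l,k}(n,m)}\vvert\alpha(j-j')\vvert^2 .
$$
This is an average of $\vvert\alpha R\vvert^2$ over return times $R$ to the
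roofs of level $m$ inside the towers of level $n$. Let $A_\lambda(n)$ be the
$C(n)\times C(n-1)$ matrix with entries
$$
A_\lambda(n)_{l,k}=
\left(\frac{h_k(n-1)\,\mu_l(n)}{h_l(n)\,\mu_k(n-1)}\right)^{1/2}
\sum_{j\in J_{l,k}(n,n-1)}\lambda^{j}.
$$
Norms of matrices are Euclidean operator norms. The matrix $A_1(n)$ is a
normalization of $M(n)$ and has norm $1$. Let $\rho(n)$ be its second singular
value ($0$ if there is none). Finally put
$p_n(k,t,l)=\mu[\tau_n=k,\tau_{n+1}=t,\tau_{n+2}=l]$ and
$p_n(k,l)=\sum_tp_n(k,t,l)$. We use two mixing conditions. They involve neither
$\lambda$ nor the order.

\medskip
\noindent{\bf (MX1)} $\limsup_{n\to\infty}\rho(n)<1$.

\medskip
\noindent{\bf (MX2)} There are $c>0$ and probability vectors $\pi_n$ on
$\{1,\dots,C(n+1)\}$ such that the numbers
$\delta_n=\sum_{k,t,l}\bigl(c\,p_n(k,l)\pi_n(t)-p_n(k,t,l)\bigr)^+$ are
summable.

\begin{theo}\label{main}
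Let $(X,T)$ be a minimal Cantor system given by a nested sequence of CKR
partitions, let $\mu$ be an ergodic measure and let
$\lambda=\exp(2i\pi\alpha)$.
\begin{enumerate}
\item Some subsequence of the partitions, depending only on the matrices and on
$\mu$, satisfies {\bf (MX1)} and {\bf (MX2)}.
\item Under {\bf (MX1)}, $\lambda$ is an eigenvalue with respect to $\mu$ if and
only if
$$\sum_{n\ge2}\bigl(1-\Vert A_\lambda(n+1)A_\lambda(n)\Vert\bigr)<\infty .$$
\item Under {\bf (MX1)} and {\bf (MX2)}, $\lambda$ is an eigenvalue with respect
to $\mu$ if and only if
$$\sum_{n\ge1}\Delta_{n,n+2}(\alpha)<\infty .$$
\end{enumerate}
\end{theo}

No subsequence is needed when the entries of each matrix are uniformly
comparable, in particular for linearly recurrent systems (Lemma
\ref{doeblin}). On the other hand, the criteria are false without any mixing
condition (Remark \ref{odometer}). A first consequence is that the measurable
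criterion of \cite{BDM1} survives when the positivity of the matrices, and with
it the bound on the rank, is removed. Conditions {\bf (KR6)} and {\bf (LR)} are
recalled in Section \ref{sec:def}.

\begin{coro}\label{linear}
Assume {\bf (KR6)} and {\bf (LR)}, and that no entry of $M(n)$, $n\ge2$, is equal
to $1$. Then $\lambda$ is an eigenvalue with respect to $\mu$ if and only if
$$\sum_{n\ge1}\sum_{k}\mu(\T_k(n))\,\vvert\alpha h_k(n)\vvert^2<\infty .$$
\end{coro}

The conditions of \cite{BDM1} do not depend on the order, a property which
appeared in \cite{BDM2} to be characteristic of linear recurrence. Our second
theorem shows that it holds far more generally once a null set of orders is
discarded. In each tower, keep the first and the last crossing and shuffle the
others uniformly and independently (Subsection \ref{orders}). Let
$\eta_k(n)\in(-1/2,1/2]$ be congruent to $\alpha h_k(n)$ modulo $1$. With
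$M(n)=(m_{l,k}(n))$, set
$$
q_l(n)=\min\Bigl\{1,\ \sum_km_{l,k}(n+1)\,\eta_k(n)^2+
\Bigl(\sum_km_{l,k}(n+1)\,\eta_k(n)\Bigr)^2\Bigr\}.
$$

\begin{theo}\label{typical}
Assume that the nonzero entries of $M(n)$, $n\ge2$, are at least $5$. Let $\mu$
be an ergodic measure and let $\lambda=\exp(2i\pi\alpha)$.
\begin{enumerate}
\item Assume {\bf (MX1)}. For almost every order, $\lambda$ is an eigenvalue with
respect to $\mu$ if and only if
$$\sum_{n\ge1}\sum_l\mu(\T_l(n+1))\,q_l(n)<\infty .$$
\item If in addition
$\sum_n\max_l\mu(\T_l(n))\cdot\log\max_lh_l(n)<\infty$, then the exceptional
null set in (1) can be chosen independent of $\lambda$. Thus almost all orders
have the same group of eigenvalues.
\item Assume {\bf (KR5)}, {\bf (KR6)} and $\sup_nC(n)<\infty$. For almost every
order, $\lambda$ is a continuous eigenvalue if and only if
$$\sum_{n\ge1}\max_l\sqrt{q_l(n)}<\infty .$$
\end{enumerate}
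\end{theo}

For bounded positive matrices $q_l(n)$ is comparable to
$\vvert\alpha H(n)\vvert^2$, so (1) and (3) reduce to the two series of
\cite{BDM1}. The hypothesis of (2) holds, for instance, when the entries of each
matrix are uniformly comparable, the row sums grow polynomially and
$C(n)\ge n^3$. In (1) and (3) the null set is allowed to depend on $\lambda$, and
we do not know whether this can be avoided in (1) when the rank is bounded.

Several ideas come from earlier work. The martingale attached to an
eigenfunction and the Markov chain $(\tau_n)$ are those of \cite{CDHM,BDM1}. The
matrices $A_\lambda(n)$ are normalized versions of the twisted matrices of
Bufetov and Solomyak \cite{BS}. The series in Theorem \ref{main} (3) is analogous
to the one of Choksi and Nadkarni \cite{CN} for rank one transformations, and to
the sum of the structure constants of Dolgopyat and Sarig \cite{DS}, who treat
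uniformly elliptic Markov chains. No ellipticity is assumed in Theorem
\ref{main} (2). It is replaced by a uniform gap for the twisted matrices (Lemma
\ref{gap}) and a variant of the avalanche principle of Goldstein and Schlag
\cite{GS} (Lemma \ref{product}). Random orders were studied in \cite{BKY,JQY},
in connection with the continuity of the Vershik map.

\section{Definitions and background}\label{sec:def}

\subsection{Dynamical systems}
A \emph{minimal Cantor system} is a homeomorphism $T$ of a Cantor space $X$ all
of whose orbits are dense. Its invariant probability measures have full support
and no atoms. Throughout, $\mu$ is such a measure and is ergodic. We call
$\lambda$ an \emph{eigenvalue} if $f\circ T=\lambda f$ for some nonzero
$f\in L^2(\mu)$, and a \emph{continuous eigenvalue} if this holds for some
nonzero continuous $f$. Norms of functions are $L^2$ norms unless otherwise
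indicated.

\subsection{Partitions and towers}
We keep the conventions of \cite{BDM1}. A \emph{CKR partition} is a partition
into clopen sets of the form
$$\P(n)=\{T^{-j}B_k(n);\ 1\le k\le C(n),\ 0\le j<h_k(n)\}.$$
Its towers are the sets $\T_k(n)=\bigcup_{j<h_k(n)}T^{-j}B_k(n)$ and its roof is
$B(n)=\bigcup_kB_k(n)$. A sequence starting with the trivial partition $\P(0)$
is \emph{nested} if the roofs decrease, each partition refines the preceding
one, $\bigcap_nB(n)$ is a single point, and the partitions generate the topology.
These are conditions {\bf (KR1)}--{\bf (KR4)} of \cite{BDM1}. They pass to
subsequences and they imply $\mu(B(n))\to0$. Every minimal Cantor system has a
nested sequence \cite{HPS}.

The matrix $M(n)$ has entries $m_{l,k}(n)=\#J_{l,k}(n,n-1)$, and
\begin{equation}\label{rec}
h_l(n)=\sum_km_{l,k}(n)h_k(n-1),\qquad
\mu_k(n-1)=\sum_lm_{l,k}(n)\mu_l(n).
\end{equation}
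The following conditions are assumed only where we say so.

\medskip
\noindent{\bf (KR5)} All the entries of all the matrices $M(n)$ are positive.

\noindent{\bf (KR6)} $B(n)\subseteq B_1(n-1)$ for all $n\ge1$.

\noindent{\bf (LR)} There is $L$ such that $h_l(n)\le L\,h_k(n-1)$ for all
$n,l,k$.

\medskip
\noindent A system is \emph{linearly recurrent} if it has a nested sequence
satisfying all three.

\subsection{Orders}\label{orders}
Read from bottom to top, the tower $\T_l(n+1)$ is a succession of complete
crossings of towers of level $n$, of which $m_{l,k}(n+1)$ are crossings of
$\T_k(n)$. These crossings are the ordered edges of a simple, properly ordered
Bratteli diagram whose Vershik map is conjugate to $T$ \cite{HPS}. Call a
crossing \emph{inner} if it is neither the first nor the last one in its tower.

For each $n\ge1$ and each $l$, permute the inner crossings of $\T_l(n+1)$
uniformly at random, all choices being independent. We denote by $\PP$ and $\EE$
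the corresponding probability and expectation. The extremal edges do not move,
so every outcome $\omega$ is again a proper order. It defines a minimal Cantor
system $(X,T_\omega)$ on the same path space, with the same matrices and heights,
and {\bf (KR6)} is preserved. The invariant measures of $T_\omega$ are the
measures invariant under the tail relation of the diagram. Hence $\mu$ is
invariant and ergodic for every $T_\omega$, and $\mu_k(n)$ and $\rho(n)$ do not
depend on $\omega$. Theorem \ref{typical} refers to the systems $(X,T_\omega)$.

\section{Markov chain associated to a minimal Cantor system}

In this section we interpret the matrices $A_\lambda(n)$ as twisted transition
operators of the chain $(\tau_n)$, and we prove Statement (1) of Theorem
\ref{main}.

\subsection{Entrance times and twisted operators}
Let $r_n(x)=\min\{j\ge0;\ T^jx\in B(n)\}$ and $r_{m,n}=r_n-r_m$. For $m<n$ the
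atoms of $\P(n)$ are the sets
$$T^{-i-j}B_l(n),\qquad 0\le i<h_k(m),\quad j\in J_{l,k}(n,m).$$
Such an atom has measure $\mu_l(n)$, and on it $\tau_m=k$, $\tau_n=l$, $r_m=i$
and $r_{m,n}=j$. Therefore, given $\tau_m=k$ and $\tau_n=l$, the variable
$r_{m,n}$ is uniform on $J_{l,k}(n,m)$. The same description, used twice, gives
\begin{equation}\label{triple}
p_n(k,t,l)=h_k(n)\,m_{t,k}(n+1)\,m_{l,t}(n+2)\,\mu_l(n+2).
\end{equation}
It also shows that, given $(\tau_n,\tau_{n+1},\tau_{n+2})=(k,t,l)$, the variables
$r_{n,n+1}$ and $r_{n+1,n+2}$ are independent and uniform on $J_{t,k}(n+1,n)$ and
$J_{l,t}(n+2,n+1)$.

Let $\H_n\subseteq L^2(\mu)$ be the space of functions of $\tau_n$. Define a
contraction $K_{m,n}:\H_n\to\H_m$ by
$$K_{m,n}g=\EE_\mu(\lambda^{-r_{m,n}}g\,|\,\tau_m),$$
and put $K_n=K_{n,n+1}$. The measure of the atoms above does not depend on $i$,
so
\begin{equation}\label{cond}
\EE_\mu(\lambda^{-r_n}g\,|\,\P(m))=\lambda^{-r_m}K_{m,n}g\qquad(g\in\H_n).
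\end{equation}
It follows that $K_{m,n}=K_m\cdots K_{n-1}$. In the orthonormal bases formed by
the normalized indicators of the towers, the adjoint of $K_n$ has matrix
$A_\lambda(n+1)$. Thus
\begin{equation}\label{norms}
\Vert K_{n,n+2}\Vert=\Vert A_\lambda(n+2)A_\lambda(n+1)\Vert .
\end{equation}
For $\lambda=1$, both $K_{m,n}$ and its adjoint fix the constants. We denote by
$\rho(m,n)$ their common norm on the functions of mean zero. In particular
$\rho(n,n+1)=\rho(n+1)$.

\begin{lemma}\label{weak}
Fix $m$ and $\delta>0$. Suppose that for infinitely many $n$ there is a unit
vector $g_n\in\H_n$ with $\Vert K_{m,n}g_n\Vert\ge\delta$. Then a subsequence of
$(\lambda^{-r_n}g_n)$ converges weakly to a function $f\ne0$ such that
$f\circ T=\lambda f$.
\end{lemma}

\begin{proof}
Let $f$ be a weak limit of a subsequence of $F_n=\lambda^{-r_n}g_n$. The operator
$\EE_\mu(\cdot\,|\,\P(m))$ has finite rank, so \eqref{cond} gives
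$\Vert\EE_\mu(f|\P(m))\Vert\ge\delta$. Outside $B(n)$ we have
$r_n\circ T=r_n-1$ and $\tau_n\circ T=\tau_n$, hence $F_n\circ T=\lambda F_n$.
So for every $\phi\in L^2(\mu)$,
$$|\langle F_n\circ T-\lambda F_n,\phi\rangle|\le2\Vert\phi\,1_{B(n)}\Vert\to0,$$
and $f\circ T=\lambda f$.
\end{proof}

\subsection{Mixing properties of the towers}

\begin{proof}[Proof of Theorem \ref{main} (1)]
For each $m$ we have $\rho(m,n)\to0$ as $n\to\infty$. Otherwise Lemma
\ref{weak}, with $\lambda=1$ and $g_n$ of mean zero, would produce a nonzero
invariant function of mean zero, contradicting ergodicity. Starting from
$n_0=0$, choose $n_{i+1}>n_i$ such that $C(n_i)\rho(n_i,n_{i+1})\le2^{-i}$. After
renumbering, $C(n)\rho(n+1)\le2^{-n}$, and {\bf (MX1)} holds.

The $\ell^1$ distance between the law of $(\tau_n,\tau_{n+1})$ and the product of
its marginals is
$$\beta_n=\sum_k\bigl\Vert\EE_\mu(1_{\T_k(n)}-\mu(\T_k(n))\,|\,\tau_{n+1})
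\bigr\Vert_1\le C(n)\rho(n+1).$$
By \eqref{triple}, $\tau_n$ and $\tau_{n+2}$ are independent given $\tau_{n+1}$.
Hence the law of $(\tau_n,\tau_{n+1},\tau_{n+2})$ is within
$\beta_n+\beta_{n+1}$ of the product of its marginals, and so is the law of
$(\tau_n,\tau_{n+2})$. Taking $c=1$ and for $\pi_n$ the law of $\tau_{n+1}$, we
get $\delta_n\le2(\beta_n+\beta_{n+1})$. This proves {\bf (MX2)}.
\end{proof}

The next lemma is a classical argument of Doeblin type.

\begin{lemma}\label{doeblin}
Conditions {\bf (KR6)} and {\bf (LR)} together imply {\bf (MX1)}. If
$m_{l,k}(n)\le L\,m_{l',k'}(n)$ for all $n\ge2$ and all indices, then both
{\bf (MX1)} and {\bf (MX2)} hold.
\end{lemma}

\begin{proof}
The law of $\tau_n$ given $\tau_{n+1}=l$ is
$(m_{l,k}(n+1)h_k(n)/h_l(n+1))_k$. In both cases it can be written
$L^{-1}\pi+\nu_l$, where $\pi$ is a probability vector independent of $l$ and
$\nu_l\ge0$ has mass $1-L^{-1}$. In the first case $\pi$ is the point mass at
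$1$, and in the second it is proportional to $H(n)$. For $g\in\H_n$ of mean
zero, the Cauchy--Schwarz inequality gives
$$\Vert\EE_\mu(g|\tau_{n+1})\Vert^2=\Var\bigl(\nu_{\tau_{n+1}}(g)\bigr)
\le(1-L^{-1})\,\EE_\mu\bigl(\nu_{\tau_{n+1}}(|g|^2)\bigr)
\le(1-L^{-1})\Vert g\Vert^2 .$$
This is {\bf (MX1)}. In the second case, \eqref{triple} gives
$p_n(k,t,l)\ge p_n(k,l)/(L^2C(n+1))$. So {\bf (MX2)} holds with $\pi_n$ uniform
and $\delta_n=0$.
\end{proof}

We now pass from the gap of $A_1(n)$ to a gap for all the twisted matrices.

\begin{lemma}\label{gap}
Assume $\rho(n+1)\le\rho<1$. For every $\lambda$ of modulus $1$ and every
$g\in\H_{n+1}$,
\begin{equation}\label{loss}
\Vert K_ng\Vert^2\le\Vert g\Vert^2-(1-\rho^2)\Var|g| .
\end{equation}
The second singular value of $K_n$ is at most
$\theta=(1-(1-\rho^2)/9)^{1/2}<1$.
\end{lemma}

\begin{proof}
Since $|K_ng|\le\EE_\mu(|g|\,|\,\tau_n)$, we have
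$\Vert K_ng\Vert^2\le(\EE_\mu|g|)^2+\rho^2\Var|g|$, which is \eqref{loss}.

Let $g_1,g_2\in\H_{n+1}$ be orthonormal, and let $(\xi_1,\xi_2)$ be uniform on
the unit sphere of $\CC^2$. Then $|\xi_1|^2$ is uniform on $[0,1]$, so $|\xi_1|$
has mean $2/3$. By unitary invariance, the mean over $\xi$ of
$\EE_\mu|\xi_1g_1+\xi_2g_2|$ is
$$\tfrac23\,\EE_\mu\bigl((|g_1|^2+|g_2|^2)^{1/2}\bigr)\le\tfrac23\sqrt2 .$$
Thus every two-dimensional subspace of $\H_{n+1}$ contains a unit vector $g$ with
$\Var|g|\ge1/9$, and then $\Vert K_ng\Vert\le\theta$ by \eqref{loss}. The min-max
principle concludes the proof.
\end{proof}

\section{Measurable eigenvalues}

Here we finish the proof of Theorem \ref{main} and deduce Corollary
\ref{linear}. We shall use the conditional variance
$$V_{m,n}=1-\EE_\mu\bigl|\EE_\mu(\lambda^{-r_{m,n}}\,|\,\tau_m,\tau_n)\bigr|^2 .$$
Draw $(k,l)$ with the law of $(\tau_m,\tau_n)$, and then $j,j'$ independently and
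uniformly in $J_{l,k}(n,m)$. Then $V_{m,n}$ is the mean of
$2\sin^2(\pi\alpha(j-j'))$, while $\Delta_{m,n}(\alpha)$ is the mean of
$\vvert\alpha(j-j')\vvert^2$. As
$2\vvert t\vvert\le|\sin\pi t|\le\pi\vvert t\vvert$,
\begin{equation}\label{VD}
8\,\Delta_{m,n}(\alpha)\le V_{m,n}\le2\pi^2\Delta_{m,n}(\alpha).
\end{equation}

\subsection{Necessary conditions}

\begin{prop}\label{nec}
If $\lambda$ is an eigenvalue, then
$\sum_n(1-\Vert K_{n,n+2}\Vert)<\infty$. If moreover {\bf (MX1)} holds, then
$\sum_n\Delta_{n,n+d}(\alpha)<\infty$ for every $d\ge1$.
\end{prop}

\begin{proof}
Let $f$ be an eigenfunction of norm $1$ and let $f_n=\EE_\mu(f|\P(n))$. The
integral of $f$ over $T^{-j}B_k(n)$ is $\lambda^{-j}$ times its integral over
$B_k(n)$. Hence $f_n=\lambda^{-r_n}g_n$ with $g_n\in\H_n$, and
$g_m=K_{m,n}g_n$ by \eqref{cond}. The norms $\Vert g_n\Vert=\Vert f_n\Vert$
increase to $1$. So for large $n$,
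$$1-\Vert K_{n,n+2}\Vert\le1-\Vert g_n\Vert/\Vert g_{n+2}\Vert
\le2(\Vert g_{n+2}\Vert-\Vert g_n\Vert),$$
and the first assertion follows.

Assume {\bf (MX1)}. Applying \eqref{loss} to $g_{n+1}$ and summing, we get
$\sum\Var|g_n|<\infty$. In particular $a_n=\EE_\mu|g_n|$ tends to $1$. Write
$g_n=|g_n|u_n$ with $u_n\in\H_n$ of modulus $1$, and put
$F_n=a_n\lambda^{-r_n}u_n$. We have $\Vert F_n-f_n\Vert^2=\Var|g_n|$, and
$\sum_n\Vert f_{n+d}-f_n\Vert^2\le d$ because $(f_n)$ is a martingale. Thus
$\sum_n\Vert F_{n+d}-F_n\Vert^2<\infty$. For large $n$,
$$\Vert F_{n+d}-F_n\Vert^2=a_{n+d}^2\,\Bigl\Vert\lambda^{-r_{n,n+d}}
-\frac{a_n}{a_{n+d}}u_n\overline{u_{n+d}}\Bigr\Vert^2\ge a_{n+d}^2V_{n,n+d},$$
since the subtracted term is a function of $(\tau_n,\tau_{n+d})$. We conclude by
\eqref{VD}.
\end{proof}

\subsection{Products of contractions}
The following lemma bounds the loss of norm of a long product by the losses of
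its factors taken two at a time. The constant does not depend on the dimensions.

\begin{lemma}\label{product}
Let $K_n:\H_{n+1}\to\H_n$, $n\ge m$, be contractions between nonzero
finite-dimensional Hilbert spaces, with second singular values at most
$\theta<1$. Put $\varepsilon_n=1-\Vert K_nK_{n+1}\Vert^2$. Then for all
$N\ge m+2$,
$$1-\Vert K_m\cdots K_{N-1}\Vert^2\le
\Bigl(2+\frac5{(1-\theta)^3}\Bigr)\sum_{n=m}^{N-2}\varepsilon_n .$$
\end{lemma}

\begin{proof}
Let $\sigma_n=\Vert K_n\Vert$. Choose unit singular vectors
$a_{n+1}\in\H_{n+1}$ and $b_n\in\H_n$ with $K_na_{n+1}=\sigma_nb_n$, so that $K_n$
maps $a_{n+1}^\perp$ into $b_n^\perp$ with norm at most $\theta$. Write $d(x,a)$
for the distance from $x$ to the line $\CC a$. For $x\in\H_{n+1}$ with
$\Vert x\Vert\le1$, the orthogonal decomposition of $x$ along $a_{n+1}$ gives
\begin{gather}
d(K_nx,b_n)\le\theta\,d(x,a_{n+1}),\label{P1}\\
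(1-\theta^2)\,d(x,a_{n+1})^2\le\Vert x\Vert^2-\Vert K_nx\Vert^2
\le1-\sigma_n^2+d(x,a_{n+1})^2.\label{P2}
\end{gather}
For $n>m$ let $\gamma_n=d(a_n,b_n)$. The sine of the angle between two lines is a
metric, being the norm of the difference of the orthogonal projections. Hence,
for $x\in\H_n$ with $\Vert x\Vert\le1$,
\begin{equation}\label{P3}
\Vert x\Vert\gamma_n\le d(x,a_n)+d(x,b_n),\qquad
d(x,a_n)\le d(x,b_n)+\gamma_n .
\end{equation}

We first bound $\gamma_{n+1}$. Take a unit vector $w$ with
$\Vert K_nK_{n+1}w\Vert^2=1-\varepsilon_n$ and put $x=K_{n+1}w$. By \eqref{P2},
both $d(w,a_{n+2})^2$ and $d(x,a_{n+1})^2$ are at most
$\varepsilon_n/(1-\theta^2)$. By \eqref{P1}, so is $d(x,b_{n+1})^2$. As
$\Vert x\Vert^2\ge1-\varepsilon_n$, \eqref{P3} yields
$(1-\varepsilon_n)\gamma_{n+1}^2\le4\varepsilon_n/(1-\theta^2)$. Since
$\gamma_{n+1}\le1$, we obtain
\begin{equation}\label{P4}
\gamma_{n+1}^2\le5\varepsilon_n/(1-\theta).
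\end{equation}

Now put $x_N=a_N$, $x_n=K_nx_{n+1}$ for $m\le n<N$, and $y_n=d(x_n,a_n)$ for
$m<n\le N$. Then $y_N=0$, and $y_n\le\theta y_{n+1}+\gamma_n$ for $m<n<N$ by
\eqref{P1} and \eqref{P3}. The triangle inequality in $\ell^2$ gives
$$\sum_{n=m+1}^Ny_n^2\le(1-\theta)^{-2}\sum_{n=m+1}^{N-1}\gamma_n^2 .$$
Summing the right-hand inequality of \eqref{P2} along $(x_n)$, we get
$$1-\Vert x_m\Vert^2\le\sum_{n=m}^{N-1}(1-\sigma_n^2)+\sum_{n=m+1}^Ny_n^2 .$$
Both $1-\sigma_n^2$ and $1-\sigma_{n+1}^2$ are at most $\varepsilon_n$. Together
with \eqref{P4}, this proves the lemma.
\end{proof}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By \eqref{norms} and Proposition \ref{nec}, the condition is necessary.
Conversely, suppose that the series converges. By Lemma \ref{gap}, Lemma
\ref{product} applies to $(K_n;n\ge m)$ for all large $m$, with the same
$\theta$, and $\sum\varepsilon_n<\infty$. So there is $m$ such that
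$\Vert K_{m,N}\Vert\ge1/2$ for all $N\ge m+2$. By Lemma \ref{weak}, $\lambda$ is
an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Necessity is contained in Proposition \ref{nec}. By Statement (2) and \eqref{VD},
sufficiency will follow from the inequality
\begin{equation}\label{bridge}
1-\Vert K_{n,n+2}\Vert\le2V_{n,n+2}+\frac2c\,(V_{n,n+2}+2\delta_n).
\end{equation}
Put $z=\lambda^{-r_{n,n+2}}$. Choose $\Phi=\Phi(\tau_n,\tau_{n+2})$ of modulus $1$
such that $\overline\Phi\,\EE_\mu(z|\tau_n,\tau_{n+2})\ge0$. Then
$$e:=1-\re\EE_\mu(z\overline\Phi)
=1-\EE_\mu|\EE_\mu(z|\tau_n,\tau_{n+2})|\le V_{n,n+2}.$$
Let $u(k,t)$ and $v(t,l)$ be the averages of $\lambda^{-j}$ over $J_{t,k}(n+1,n)$
and $J_{l,t}(n+2,n+1)$, taken to be $0$ for an empty set. Define
$$\psi(k,t,l)=1-\re\bigl(\overline{\Phi(k,l)}\,u(k,t)\,v(t,l)\bigr)\in[0,2].$$
By the conditional independence noted after \eqref{triple},
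$e=\sum p_n(k,t,l)\psi(k,t,l)$. From the definition of $\delta_n$ we get
$$c\sum_{k,t,l}\pi_n(t)\,p_n(k,l)\,\psi(k,t,l)\le e+2\delta_n .$$
Hence there is $t$ such that $W=u(\tau_n,t)\,v(t,\tau_{n+2})$ satisfies
$$1-\re\EE_\mu(\Phi\overline W)\le(e+2\delta_n)/c .$$
We have the pointwise inequality
$$1-\re(z\overline W)\le2\bigl(1-\re(z\overline\Phi)\bigr)
+2\bigl(1-\re(\Phi\overline W)\bigr).$$
Indeed, for $|W|=1$ it says that $|z-W|^2\le2|z-\Phi|^2+2|\Phi-W|^2$, and it
extends to $|W|\le1$ because both sides are affine in $W$. Finally $W$ is the
product of an element of $\H_n$ and an element of $\H_{n+2}$, both of norm at
most $1$. So $|\EE_\mu(z\overline W)|\le\Vert K_{n,n+2}\Vert$, and \eqref{bridge}
follows.
\end{proof}

We record a simple sufficient condition. Put
$S_n(\alpha)=\EE_\mu\vvert\alpha\,r_{n,n+1}\vvert^2$.

\begin{coro}\label{suff}
Under {\bf (MX1)}, if $\sum_nS_n(\alpha)<\infty$ then $\lambda$ is an eigenvalue.
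\end{coro}

\begin{proof}
Testing $K_{n,n+2}$ on the constants gives
$$1-\Vert K_{n,n+2}\Vert\le\EE_\mu\bigl(1-\cos(2\pi\alpha r_{n,n+2})\bigr)
\le4\pi^2\bigl(S_n(\alpha)+S_{n+1}(\alpha)\bigr),$$
and Theorem \ref{main} (2) applies.
\end{proof}

\begin{remark}\label{odometer}
Theorem \ref{main} (2) and (3) fail for general nested sequences. Consider
$x\mapsto x+1$ on the dyadic integers $\ZZ_2$. Let $\P(3i)$ consist of one tower
with roof $2^i\ZZ_2$. Let $\P(3i+1)=\P(3i+2)$ consist of two towers of height
$2^i$, whose roofs are the two classes modulo $2^{i+1}$ in $2^i\ZZ_2$. For every
$n$, $r_{n,n+2}$ is a function of $\tau_n$. So both series vanish for every
$\lambda$, whereas all the eigenvalues are roots of unity.
\end{remark}

\subsection{Towers with linear growth}

\begin{proof}[Proof of Corollary \ref{linear}]
Condition {\bf (MX1)} holds by Lemma \ref{doeblin}. Put
$e_n=\sum_k\mu(\T_k(n))\vvert\alpha h_k(n)\vvert^2$.

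On $\T_l(n+1)$, the variable $r_{n,n+1}$ is a sum of at most $L$ heights of level
$n$, in which $h_k(n)$ is used at most $m_{l,k}(n+1)$ times. By the
Cauchy--Schwarz inequality, {\bf (LR)} and \eqref{rec},
$$S_n(\alpha)\le L\sum_{l,k}h_l(n+1)\mu_l(n+1)\,m_{l,k}(n+1)
\vvert\alpha h_k(n)\vvert^2\le L^2e_n .$$
So the condition is sufficient by Corollary \ref{suff}.

Conversely, let $j\in J_{l,t}(n+2,n+1)$. Unless $j$ corresponds to the lowest
crossing in $\T_l(n+2)$, {\bf (KR6)} shows that $j$ and $j+h_t(n+1)$ both belong
to $J_{l,1}(n+2,n)$. As $m_{l,t}(n+2)\ne1$, this gives at least $m_{l,t}(n+2)/2$
such pairs. Moreover $\#J_{l,1}(n+2,n)\le L^2$. Keeping only these pairs in the
definition of $\Delta_{n,n+2}$, we get
$$\Delta_{n,n+2}(\alpha)\ge\frac{h_1(n)}{2L^2}\sum_{l,t}\mu_l(n+2)\,m_{l,t}(n+2)
\vvert\alpha h_t(n+1)\vvert^2\ge\frac{e_{n+1}}{2L^3}.$$
So the condition is necessary by Proposition \ref{nec}.
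\end{proof}

Under {\bf (KR5)} and {\bf (LR)} every tower has measure at least $1/L$, so $e_n$
is comparable to $\vvert\alpha H(n)\vvert^2$. After the reduction to entries
larger than $1$ made in \cite[Subsection 2.3]{BDM1}, we recover
\cite[Theorem 1 (1)]{BDM1}.

\section{Eigenvalues for almost every order}

This section proves Theorem \ref{typical}. The point is that $S_n$ and
$\Delta_{n,n+1}$ depend only on the order of the crossings in the towers of level
$n+1$, so they are independent for different $n$. The letters $c_0,c_1,\dots$
denote absolute positive constants.

\subsection{Shuffling one tower}
Put
$$Z_l(n)=\max_{x\in\T_l(n+1)}\vvert\alpha\,r_{n,n+1}(x)\vvert .$$
The value of $r_{n,n+1}$ on a crossing, which we call its \emph{position}, is the
sum of the heights of the crossings above it.

\begin{lemma}\label{shuffle}
Fix $n$ and $l$, and write $Z=Z_l(n)$ and $q=q_l(n)$. Fix two distinct inner
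crossings of the same tower $\T_k(n)$ in $\T_l(n+1)$. Let $j,j'$ be their random
positions and let $R=\vvert\alpha(j-j')\vvert$. Then
$$\EE Z^2\le c_0\,q,\qquad\EE R^2\ge c_1\,q,\qquad\EE Z\ge c_2\sqrt q .$$
\end{lemma}

\begin{proof}
To a crossing $e$ of a tower $\T_t(n)$ attach the weight $\eta_e=\eta_t(n)$. Put
$\sigma^2=\sum\eta_e^2$ and $D=\sum\eta_e$, the sums being over all the crossings
in $\T_l(n+1)$. Thus $q=\min\{1,\sigma^2+D^2\}$. We realize the random order by
giving the inner crossings independent labels $U_e$, uniform on $[0,1]$, and
sorting them from the top by increasing label.

\emph{Upper bound.} Let
$W(s)=\sum_{e\text{ inner}}\eta_e(1_{\{U_e\le s\}}-s)$. Modulo $1$, each value of
$\alpha r_{n,n+1}$ on the tower is either $0$ or of the form
$\eta_{\rm top}+s\sum_{e\text{ inner}}\eta_e+W(s)$ with $s\in[0,1]$. Hence
$$Z\le|D|+3\sigma+\sup_s|W(s)| .$$
The process $W(s)/(1-s)$, $s<1$, is a martingale, so Doob's inequality gives
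$$\EE\sup_{s\le1/2}W(s)^2\le16\,\EE\,W(1/2)^2\le4\sigma^2 .$$
By symmetry the same bound holds on $[1/2,1]$. Since also $Z\le1/2$, the first
inequality follows.

\emph{Lower bounds.} Let $I$ be the set of the inner crossings other than the two
chosen ones, and let $p$ be the distance between the two chosen labels. Then $p$
has density $2(1-p)$ on $[0,1]$. We have $R=\vvert Y\vvert$ with
$$Y=\eta_k(n)+\sum_{e\in I}\eta_e\xi_e ,$$
where $\xi_e$ indicates that $e$ lies between the two chosen crossings. Given
$p$, the $\xi_e$ are independent Bernoulli variables of parameter $p$. Only four
crossings are missing from $I$ and the nonzero entries are at least $5$, so
$\sum_{e\in I}\eta_e^2\ge\sigma^2/5$. Therefore
$$\bigl|\EE(\exp(2i\pi Y)\,|\,p)\bigr|^2
=\prod_{e\in I}\bigl(1-4p(1-p)\sin^2\pi\eta_e\bigr)
\le\exp\bigl(-\tfrac{16}5p(1-p)\sigma^2\bigr).$$
Restricting to the event $1/4\le p\le1/2$, whose probability is at least $1/4$,
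we get
\begin{equation}\label{noise}
2\pi^2\,\EE R^2\ge\EE(1-\cos2\pi Y)
\ge\tfrac14\bigl(1-\exp(-3\sigma^2/10)\bigr)\ge c_3\min\{1,\sigma^2\}.
\end{equation}

Next write
$$Y-pD=\eta_k(n)-p\sum_{e\notin I}\eta_e+\sum_{e\in I}\eta_e(\xi_e-p).$$
The first two terms are together bounded by $3\sigma$. Given $p$, the last sum
has fourth moment at most $\sigma^4/4+3\sigma^4/16$. Hence
\begin{equation}\label{fourth}
\EE(Y-pD)^4\le(4\sigma)^4 .
\end{equation}
It follows that $\EE\vvert pD\vvert^2\le2\,\EE R^2+32\sigma^2$. On the other hand,
$$\EE\vvert pD\vvert^2\ge\int_0^{1/2}\vvert sD\vvert^2\,ds
\ge\tfrac1{48}\min\{1,D^2\},$$
because the integral equals $D^2/24$ if $|D|\le1$ and is at least
$\lfloor|D|\rfloor/(24|D|)$ otherwise. Thus
$\min\{1,D^2\}\le c_4(\EE R^2+\min\{1,\sigma^2\})$. Together with \eqref{noise},
this gives $\EE R^2\ge c_1q$.

Finally, \eqref{fourth} and $R\le1/2$ give $\EE R^4\le c_5q^2$. By H\"older's
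inequality $\EE R^2\le(\EE R)^{2/3}(\EE R^4)^{1/3}$, so
$\EE R\ge c_6\sqrt q$. It remains to observe that $R\le2Z$.
\end{proof}

We also use the following standard bounds. If $G$ is a sum of independent
variables with values in $[0,w]$, then
\begin{equation}\label{laplace}
\EE\exp(G/w)\le\exp(2\,\EE G/w),\qquad
\EE\exp(-G/w)\le\exp(-\EE G/(2w)).
\end{equation}
They follow from $\exp(x)\le1+2x$ and $\exp(-x)\le1-x/2$ on $[0,1]$. In
particular, a series of independent variables with values in $[0,1]$ converges
almost surely if the series of the expectations converges, and diverges almost
surely otherwise.

\subsection{Measurable eigenvalues}

\begin{proof}[Proof of Theorem \ref{typical} (1)]
Put $Q_n(\alpha)=\sum_l\mu(\T_l(n+1))q_l(n)$. We have
$S_n\le\sum_l\mu(\T_l(n+1))Z_l(n)^2$. If $m=m_{l,k}(n+1)\ge5$, then among the
$m^2$ ordered pairs of crossings of $\T_k(n)$ in $\T_l(n+1)$, at least
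$(m-2)(m-3)\ge m^2/5$ consist of distinct inner crossings. So Lemma
\ref{shuffle} and \eqref{rec} give
\begin{equation}\label{means}
\EE S_n(\alpha)\le c_0\,Q_n(\alpha),\qquad
\EE\Delta_{n,n+1}(\alpha)\ge\frac{c_1}5\,Q_n(\alpha).
\end{equation}
If $\sum Q_n(\alpha)<\infty$, then almost surely $\sum S_n(\alpha)<\infty$, and
$\lambda$ is an eigenvalue by Corollary \ref{suff}. If
$\sum Q_n(\alpha)=\infty$, then almost surely
$\sum\Delta_{n,n+1}(\alpha)=\infty$ by independence, and $\lambda$ is not an
eigenvalue by Proposition \ref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical} (2)]
Put $w_n=\max_l\mu(\T_l(n+1))$, $N_n=\max_lh_l(n+1)$ and $t_n=3w_n\log N_n$. Then
$\sum t_n<\infty$ and $N_n\ge5^n$. For fixed $\alpha$, each of $S_n(\alpha)$ and
$\Delta_{n,n+1}(\alpha)$ is a sum over the towers of level $n+1$ of independent
variables with values in $[0,w_n]$. By \eqref{laplace} and Markov's inequality,
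each of the inequalities
$$S_n(\alpha)\le2\,\EE S_n(\alpha)+t_n,\qquad
\Delta_{n,n+1}(\alpha)\ge\tfrac12\EE\Delta_{n,n+1}(\alpha)-t_n$$
fails with probability at most $N_n^{-3}$. By the Borel--Cantelli lemma, almost
surely they hold for all large $n$ at the $N_n^2$ points of
$N_n^{-2}\ZZ/\ZZ$. The functions $S_n$, $\Delta_{n,n+1}$ and their expectations
are $1$-periodic and $N_n$-Lipschitz in $\alpha$. So, by \eqref{means}, almost
surely we have for all large $n$ and \emph{all} $\alpha$
$$S_n(\alpha)\le2c_0Q_n(\alpha)+t_n+\frac3{N_n},\qquad
\Delta_{n,n+1}(\alpha)\ge\frac{c_1}{10}Q_n(\alpha)-t_n-\frac3{N_n}.$$
The error terms are summable. Corollary \ref{suff} and Proposition \ref{nec} now
apply to all $\alpha$ at once.
\end{proof}

\subsection{Continuous eigenvalues}
We use \cite[Theorem 2]{DFM}: under {\bf (KR5)} and {\bf (KR6)}, $\lambda$ is a
continuous eigenvalue if and only if
\begin{equation}\label{DFM}
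\sum_{n\ge1}\max_{x\in X}\vvert\alpha\,r_{n,n+1}(x)\vvert<\infty .
\end{equation}
(That paper also assumes $H(1)=(1,\dots,1)^T$, which is arranged by repeating the
trivial partition $\P(0)$.)

\begin{proof}[Proof of Theorem \ref{typical} (3)]
The terms of \eqref{DFM} are the independent variables
$\max_lZ_l(n)\in[0,1/2]$. By Lemma \ref{shuffle},
$$c_2\max_l\sqrt{q_l(n)}\le\EE\max_lZ_l(n)
\le\sqrt{c_0}\;C(n+1)\max_l\sqrt{q_l(n)} .$$
As $C(n)$ is bounded, \eqref{DFM} holds almost surely if
$\sum_n\max_l\sqrt{q_l(n)}<\infty$, and fails almost surely otherwise.
\end{proof}

\section{Example: one sequence of matrices and three behaviours}

We adapt the commuting matrices of \cite[Section 6]{BDM1} so that the entries are
unbounded. We write $x_n\asymp y_n$ when the ratio stays between two positive
constants. Let
$$\varphi=\frac{1+\sqrt5}2,\qquad
F=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad
v=(\varphi-2,\varphi-1)^T,\qquad H(1)=(1,1)^T .$$
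Then $Fv=-\varphi^{-1}v$ and $\varphi H(1)\equiv v$ modulo $\ZZ^2$. Fix $s>0$ and
even integers $k_n\ge6$ with $\varphi^{2k_n}\asymp n^s$. Put $v_1=1$ and, for
$n\ge2$,
$$a_n=\bigl\lceil n^{-2}\varphi^{k_n}/v_{n-1}\bigr\rceil,\qquad
v_n=a_n\varphi^{-k_n}v_{n-1},\qquad M(n)=a_nF^{k_n}.$$
Since $n^{-2}\le v_n\le n^{-2}+\varphi^{-6}v_{n-1}$, induction gives
$n^{-2}\le v_n\le2n^{-2}$. Hence $a_n\asymp\varphi^{k_n}$. The entries of $M(n)$
are therefore $\asymp n^s$, and they are at least $5$.

We consider the orders in which every tower begins with a crossing of tower $2$
and ends with a crossing of tower $1$. They are proper and satisfy {\bf (KR5)}
and {\bf (KR6)}. Let $\mu$ be an ergodic measure. Condition {\bf (MX1)} holds by
Lemma \ref{doeblin}, and the measures of the towers are bounded below because the
entries are comparable. Take $\alpha=\varphi$. For $n\ge2$ we have
$\eta(n)=v_nv$ and $M(n+1)\eta(n)=\eta(n+1)$. In particular
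$\sum\vvert\varphi H(n)\vvert<\infty$, so both series of \cite{BDM1} converge for
every $s$.

\begin{prop}
Let $\lambda=\exp(2i\pi\varphi)$. For almost every order, $\lambda$ is a
continuous eigenvalue if $s<2$, an eigenvalue which is not continuous if
$2\le s<3$, and not an eigenvalue if $s\ge3$. When $s=2$, there is also an order
for which $\lambda$ is a continuous eigenvalue, and an order for which it is not
an eigenvalue.
\end{prop}

\begin{proof}
We have $q_l(n)\asymp\min\{1,n^{s-4}\}$, so the first assertion follows from
Theorem \ref{typical}. Now let $s=2$. For the tower $\T_l(n+1)$ write
$a=m_{l,1}(n+1)$ and $b=m_{l,2}(n+1)$.

First spread the crossings evenly, so that for every $i$ the top $i$ crossings
include $ia/(a+b)+O(1)$ crossings of tower $1$. Fixing the two extremal crossings
only affects the bounded error. Then on $\T_l(n+1)$,
$$\vvert\varphi\,r_{n,n+1}\vvert\le|\eta_l(n+1)|+O(v_n)=O(n^{-2}),$$
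and $\lambda$ is a continuous eigenvalue by \eqref{DFM}.

Next place all the crossings of tower $1$ above those of tower $2$. Then
$J_{l,1}(n+1,n)=\{ih_1(n);\ 0\le i<a\}$, with $a\to\infty$ and
$a|\eta_1(n)|\asymp1$. Fix a small $\epsilon>0$. For large $n$, a fixed proportion
of the pairs $(i,i')$ satisfy $\epsilon a\le|i-i'|\le2\epsilon a$, and for these
pairs $\vvert(i-i')\eta_1(n)\vvert$ is bounded below. As $\mu(\T_1(n))$ is also
bounded below, $\Delta_{n,n+1}(\varphi)$ does not tend to $0$. By Proposition
\ref{nec}, $\lambda$ is not an eigenvalue.
\end{proof}

So ``almost every order'' cannot be replaced by ``every order'' in Theorem
\ref{typical} (1) or (3), even with two towers and comparable entries.

\end{document}
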